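\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Hil}{\mathcal H}
\newcommand{\LH}{\mathcal L(\mathcal H)}
\newcommand{\E}{\mathcal E}
\newcommand{\duA}{\hat A}
\newcommand{\C}{\mathbb C}
\newcommand{\Cat}{\mathbf C}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Proof}{\noindent\emph{Proof}\,: }
\newcommand{\qed}{\hfill\emph{Q.e.d.}\medskip}

\begin{document}

\title{\bf Regularity of Finite Dimensional\\ Multiplicative Partial Isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the two projections $VV^*$ and $V^*V$ decide whether the legs of a finite dimensional multiplicative partial isometry $V$ are weak $C^*$-Hopf algebras: two explicit partial traces have to be invertible. Neither unitality nor regularity is assumed, and each leg separately has an exact criterion for selfadjointness. For a pseudo-multiplicative unitary the condition is the symmetry of a $0$--$1$ matrix, and the base algebras over which it is automatic are precisely the factors. A unital $V$ need not be regular and a pseudo-multiplicative unitary need not be unital. This settles two questions of B\"ohm and Szlach\'anyi. The method also shows that a finite semisimple weakly rigid monoidal category is rigid.
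\end{abstract}

\section{Introduction}

Every multiplicative unitary on a finite dimensional Hilbert space is regular, and its legs are therefore $C^*$-Hopf algebras. This is Theorem 4.10 of Baaj and Skandalis \cite{BaSk}. In order to describe weak $C^*$-Hopf algebras (WHA's), B\"ohm and Szlach\'anyi \cite{BSz} replaced the unitary by a multiplicative partial isometry (MPI) $V\colon\Hil\ot\Hil\to\Hil\ot\Hil$. Their main theorem states that the legs $A$ and $\duA$ of a finite dimensional MPI are $^*$-algebras, hence $C^*$-WHA's in duality, exactly when $V$ is unital and regular. They left two questions open. Is a unital MPI automatically regular? Is the MPI attached to a finite dimensional pseudo-multiplicative unitary \cite{EV} automatically unital, or regular?

Later work has kept a condition of this kind as a hypothesis. Vallin \cite{Val} in finite dimensions and Timmermann \cite{Tim} in the $C^*$-algebraic setting assume regularity. Kahng \cite{Kah} assumes fullness and manageability, and notes that the passage from pseudo-multiplicative unitaries to MPI's is not fully understood even in finite dimensions.

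The aim of this paper is to find the exact extent to which the theorem of Baaj and Skandalis survives. Put $E=VV^*$, $F=V^*V$, let $\Sigma$ be the flip, and discard the subspace of $\Hil$ on which both legs and their adjoints vanish. We prove that an arbitrary finite dimensional MPI is unital and regular if and only if
\begin{equation}\label{main}
(\id\ot\Tr)(E\,\Sigma E\Sigma)\quad\text{and}\quad(\Tr\ot\id)(F)\quad\text{are invertible.}
\end{equation}
Thus the answer depends only on the initial and final subspaces of $V$, and not on the way $V$ maps one onto the other. For a unitary, (\ref{main}) holds trivially.

Section 2 collects identities for $E$ and $F$. In Section 3 we determine when a single leg is selfadjoint, using the Perron--Frobenius theory of positive maps \cite{EH}. In Section 4 we pass from one leg to the other and obtain (\ref{main}) as Theorem \ref{thm:main}. Section 5 evaluates the criterion for pseudo-multiplicative unitaries and answers both questions in the negative. The smallest unital non-regular MPI lives on $\Hil=\C^3$. We give no criterion for unitality alone, and we show that there can be none in terms of $E$ and $F$.

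The examples use the familiar reading of the pentagon equation as the coherence of an associator, see \cite[Section 6]{BSz} and \cite{Dav}. In this reading regularity corresponds to the existence of duals. In Section 6 we prove a counterpart of the main theorem that needs no unitarity: over any field, a finite semisimple monoidal category with weak duals is rigid. Etingof and Penneys \cite{EP} proved this for braided categories, with moderate growth in place of finiteness, and McRae \cite{McR} treats non-semisimple braided categories. Our argument uses no braiding.

Finiteness is essential in both results. There are non-regular multiplicative unitaries in infinite dimensions \cite{BSV}, and categories of crystals are weakly rigid without being rigid \cite[Proposition 2F.6]{AHT}.

\section{The support projections of an MPI}

Let $\Hil$ be a finite dimensional Hilbert space and $V\neq0$ a partial isometry on $\Hil\ot\Hil$, with $E=VV^*$ and $F=V^*V$. It is an \emph{MPI} if
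\begin{gather}
V_{23}V_{12}=V_{12}V_{13}V_{23},\label{penta}\\
V_{13}E_{23}=F_{12}V_{13},\label{ax2}\\
E_{12}V_{23}=V_{23}E_{12},\qquad V_{12}F_{23}=F_{23}V_{12}.\label{ax3}
\end{gather}
By \cite[Section 2]{BSz} these equations imply
\begin{equation}\label{ax4}
V_{12}E_{13}=E_{23}V_{12},\qquad F_{13}V_{23}=V_{23}F_{12},
\end{equation}
and the \emph{right leg} $A=\{(\omega\ot\id)(V)\}$ and the \emph{left leg} $\duA=\{(\id\ot\omega)(V)\}$ are subalgebras of $\LH$. Here $\omega$ runs over the linear functionals on $\LH$.

The MPI is \emph{unital} if both legs have unit elements. A unital MPI is \emph{regular} if $\{(\id\ot\omega)(\Sigma V)\}=(A^R)'\cap 1_A\LH 1_A$, where $A^R=\{(\id\ot\omega)(E)\}$. We use regularity only through the following result.

\begin{thm}[{\cite[Proposition 4.2, Theorem 4.5]{BSz}}]\label{thm:BS}
Both legs of $V$ are selfadjoint if and only if $V$ is unital and regular. In this case they are $C^*$-WHA's in duality.
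\end{thm}

The two projections define four positive maps on $\LH$,
\begin{align*}
T(X)&=(\id\ot\Tr)(E(1\ot X)),& T^\dagger(X)&=(\Tr\ot\id)(E(X\ot 1)),\\
Y(X)&=(\id\ot\Tr)(F(1\ot X)),& Y^\dagger(X)&=(\Tr\ot\id)(F(X\ot 1)).
\end{align*}
The dagger is the transpose with respect to the form $\Tr(XX')$. We write $\supp X$ for the support projection of $X\geq0$. If two positive operators have the same support, then so do their images under a positive map. The projections
\[
s=\supp T(1),\quad t=\supp T^\dagger(1),\quad s'=\supp Y(1),\quad t'=\supp Y^\dagger(1)
\]
have ranges $\duA\Hil$, $A\Hil$, $\duA^*\Hil$ and $A^*\Hil$, respectively. They are the smallest projections with $V=(s\ot t)V(s'\ot t')$.

\begin{defi}
$V$ is \emph{reduced} if these four ranges span $\Hil$. Following \cite{Kah}, $V$ is \emph{full} if $s=t=s'=t'=1$.
\end{defi}

Every MPI is a reduced MPI extended by zero, so it is no loss of generality to assume $V$ reduced.

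The operator $V^o=\Sigma V^*\Sigma$ is again an MPI, and its left leg is $A^*$. Passing from $V$ to $V^o$ makes the replacements
\begin{equation}\label{dual}
(T,T^\dagger,Y,Y^\dagger)\mapsto(Y^\dagger,Y,T^\dagger,T),\qquad (s,t,s',t')\mapsto(t',s',t,s).
\end{equation}

Let $\E$ be the algebra generated by the range of $T$. It is a $C^*$-algebra with unit $s$, and for unital $V$ it is the subalgebra $A^R$ \cite[Section 3]{BSz}. Slicing (\ref{ax4}), (\ref{ax3}) and (\ref{ax2}) on the leg not touched by $V$, we get for all $X\in\LH$
\begin{gather}
V(x\ot1)=(1\ot x)V\qquad\text{if $x\in\E$ or $x=Y^\dagger(X)$},\label{i1}\\
[V,\,T^\dagger(X)\ot1]=0=[V,\,1\ot Y(X)],\label{i2}\\
V(1\ot T^\dagger(X))=(Y(X)\ot1)V.\label{i3}
\end{gather}
Finally write $V=\sum_ik_i\ot b_i$ with a Hilbert--Schmidt orthonormal basis $\{b_i\}$ of $\LH$. The $k_i$ span $\duA$, and we set
\begin{align*}
\Phi(X)&=\sum_ik_iXk_i^*=(\id\ot\Tr)(V(X\ot1)V^*),\\
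\Phi^\dagger(X)&=\sum_ik_i^*Xk_i=(\id\ot\Tr)(V^*(X\ot1)V).
\end{align*}

\begin{lem}\label{lem:basic}
For every MPI and every $X\in\LH$ the following hold.
\begin{enumerate}
\item[(i)] $\duA\E\subset\duA$ and $Y(X)\duA\subset\duA$. The operator $T^\dagger(X)$ commutes with $\duA$ and with $\E$.
\item[(ii)] $\Phi=T$ on $\E$, and $\Phi^\dagger\circ Y=Y\circ T^\dagger$.
\item[(iii)] For projections $p\in\LH$ and $z\in\E$, the conditions $p\duA z=0$, $(p\ot z)E=0$ and $pT(z)=0$ are equivalent.
\item[(iv)] $V(1\ot\supp T^\dagger(X))=(\supp Y(X)\ot1)V$ if $X\geq0$. In particular $V(1\ot t)=(s'\ot1)V$.
\end{enumerate}
\end{lem}

\Proof The inclusions in (i) follow by slicing (\ref{i1}) and (\ref{i3}). The range of $T^\dagger$ is selfadjoint, so by (\ref{i2}) it commutes with $\duA$ and $\duA^*$, and hence with $\E$. For (ii), multiply (\ref{i1}) by $V^*$ from the right and (\ref{i3}) by $V^*$ from the left, and take partial traces. Part (iii) follows from $(p\ot z)V=(p\ot1)V(z\ot1)$ and $pT(z)p=\sum_i(pk_iz)(pk_iz)^*$. Equation (\ref{i3}) remains true if one polynomial is applied to both $T^\dagger(X)$ and $Y(X)$, and this gives (iv). \qed

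\section{MPI's with a selfadjoint leg}

The map $\Phi$ depends on $V$ itself. By Lemma \ref{lem:basic}(ii), however, eigenvectors of $\Phi$ and $\Phi^\dagger$ can be produced from $E$ and $F$ alone. We show first that such eigenvectors force $\duA$ to be selfadjoint. The trace argument in the proof is a standard one for completely positive maps with a faithful invariant state, cf.\ \cite{BN}.

\begin{lem}\label{lem:channel}
Let $z\in\E$ be a projection commuting with $\duA$. Suppose that $\lambda>0$ and that $g\in\E$ and $\rho\in\LH$ are positive operators with
\begin{equation}\label{eig}
T(g)=\lambda g,\qquad T^\dagger(\rho)=\lambda\rho,\qquad\supp g=\supp Y(\rho)=z.
\end{equation}
Then $\duA z$ is selfadjoint.
\end{lem}

\Proof Put $B=\duA z$ and $h=Y(\rho)$. By Lemma \ref{lem:basic} we have $hB\subset B$, $\Phi(g)=\lambda g$ and $\Phi^\dagger(h)=\lambda h$. We restrict $B$, $k_i$, $g$ and $h$ to $z\Hil$, where $g$ and $h$ are invertible. The operators $l_i=\lambda^{-1/2}h^{1/2}k_ih^{-1/2}$ span the algebra $D=h^{1/2}Bh^{-1/2}$. With $\gamma=h^{1/2}gh^{1/2}$ they satisfy
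\[
\sum_il_i^*l_i=1,\qquad\sum_il_i\gamma l_i^*=\gamma.
\]
Let these operators act by left multiplication on the Hilbert--Schmidt space $\mathcal L(z\Hil)$, and let $P$ be the orthogonal projection onto $D^\perp$. Since $l_iD\subset D$ we have $Pl_i=Pl_iP$, and so
\[
P-\sum_il_i^*Pl_i=\sum_iPl_i^*(1-P)l_iP\geq0.
\]
The product of the left hand side with $\gamma$ has trace zero. As $\gamma$ is positive and invertible, $(1-P)l_iP=0$ for all $i$. This means that $l_i^*D\subset D$. Hence $1=\sum_il_i^*l_i\in D$, and then $l_i^*=l_i^*1\in D$. Thus $D$ is selfadjoint and $1\in B$. Now $h\in hB\subset B$, so $h^{\pm1/2}\in B$ and $B=D$. \qed

Call a projection $z\in\E$ \emph{invariant} if $(1-z)\duA z=0$. By Lemma \ref{lem:basic}(iii) this is the same as $\supp T(z)\leq z$.

\begin{lem}\label{lem:PF}
Suppose that $s=s'$ and that every invariant projection commutes with $\duA$. Then $s=\sum_\lambda z_\lambda$ is an orthogonal sum of invariant projections, indexed by finitely many numbers $\lambda>0$, and there are positive operators $g_\lambda\in\E$ and $\rho_\lambda$ such that $(z_\lambda,g_\lambda,\rho_\lambda)$ satisfies (\ref{eig}) and $\supp\sum_\lambda\rho_\lambda=t$.
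\end{lem}

\Proof The projection $s$ is invariant. By hypothesis so is the difference of two nested invariant projections. Hence $s$ is an orthogonal sum of minimal non-zero invariant projections $z_j$, and $T$ maps $\E_j=z_j\E z_j$ into itself.

A positive map on a finite dimensional $C^*$-algebra has a non-zero positive eigenvector \cite{EH}. Applying this to $T|_{\E_j}$ and to its transpose, we get non-zero positive $g_j,r_j\in\E_j$ with
\begin{equation}\label{rj}
T(g_j)=\lambda_jg_j,\qquad\Tr(r_jT(x))=\lambda'_j\Tr(r_jx)\quad(x\in\E_j).
\end{equation}
These equations show that $\supp g_j$ and $z_j-\supp r_j$ are invariant. By minimality $g_j$ and $r_j$ both have support $z_j$, and putting $x=g_j$ gives $\lambda'_j=\lambda_j$. If $\lambda_j$ were zero we would have $\duA z_j=0$, contradicting $z_j\leq s'$. So $\lambda_j>0$.

Since $z_j$ commutes with the $k_i$, we have $z_jT(x)z_j=T(z_jxz_j)$ for $x\in\E$. The second equation of (\ref{rj}) therefore holds on all of $\E$. Applied to $x=T(X)$ with $X$ arbitrary, it says that $\rho_j=T^\dagger(r_j)$ satisfies $T^\dagger(\rho_j)=\lambda_j\rho_j$.

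Define $z_\lambda,g_\lambda,\rho_\lambda$ by summing over the $j$ with $\lambda_j=\lambda$, and put $h_\lambda=Y(\rho_\lambda)$. Since $\sum_jr_j$ has support $s$ and $T^\dagger(s)=T^\dagger(1)$, the support of $\sum_\lambda\rho_\lambda$ is $t$. By Lemma \ref{lem:basic}(iv) and $s=s'$ we have $V(1\ot t)=V$, so $Y(t)=Y(1)$. Thus $\sum_\lambda h_\lambda$ has support $s$. Finally, by Lemma \ref{lem:basic}(ii),
\[
\lambda\Tr(h_\mu g_\lambda)=\Tr(h_\mu\Phi(g_\lambda))=\Tr(\Phi^\dagger(h_\mu)g_\lambda)=\mu\Tr(h_\mu g_\lambda).
\]
Hence $h_\mu z_\lambda=0$ for $\mu\neq\lambda$, and so $\supp h_\lambda=z_\lambda$. \qed

\begin{prop}\label{prop:one}
For any MPI the following are equivalent.
\begin{enumerate}
\item[(a)] $\duA$ is selfadjoint.
\item[(b)] $s=s'$ and $\duA$ is semisimple.
\item[(c)] $s=s'$ and every invariant projection commutes with $\duA$.
\end{enumerate}
\end{prop}

\Proof Clearly (a) implies (b). Assume (b). The unit of $\duA$ is an idempotent with range $s\Hil$ and kernel $(1-s')\Hil$, so it equals $s$. Hence $\E=s\E\subset\duA$. If $z$ is invariant, then $z\duA(s-z)$ is a two-sided ideal of $\duA$ with square zero. It therefore vanishes, which proves (c). If (c) holds, then $\duA=\bigoplus_\lambda\duA z_\lambda$ by Lemmas \ref{lem:PF} and \ref{lem:basic}(i), and each summand is selfadjoint by Lemma \ref{lem:channel}. \qed

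Condition (c) can be read off from the single operator
\[
q=(\id\ot\Tr)(E_{12}E_{21})=(\id\ot\Tr)(E\,\Sigma E\Sigma).
\]
Let $c_1,\dots,c_m$ be the minimal central projections of $\E$. If $y$ commutes with $\E$, then $x\mapsto\Tr(xy)$ is a trace on $\E$, whence $\Tr(xy)=\sum_j\Tr(c_jx)\Tr(c_jy)/\Tr(c_j)$ for $x\in\E$. The right leg of $E$ commutes with $\E$, so we obtain
\begin{equation}\label{q}
q=\sum_j\frac{T(c_j)\,T^\dagger(c_j)}{\Tr(c_j)}.
\end{equation}
Each term is a product of two commuting positive operators. Thus $q\geq0$ and $\supp q\leq st$.

\begin{thm}\label{thm:one}
The left leg of a finite dimensional MPI is selfadjoint if and only if $s=s'$ and $\supp q=st$.
\end{thm}

\Proof Suppose that the two conditions hold. Let $z$ be invariant and put $p=s-z$. By Proposition \ref{prop:one} it suffices to prove $z\duA p=0$. In the next two formulae, subscripts of $z$ and $p$ are leg numbers. Invariance means $((1-z)\ot z)E=0$, and therefore
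\[
p_1E_{13}=(1-z)_3\,p_1E_{13},\qquad(1-z)_3\,z_1E_{31}=0.
\]
The projection $E_{31}$ commutes with $V_{12}$ by (\ref{ax3}), and with $p_1$ and $E_{13}$ by Lemma \ref{lem:basic}(i). Hence
\[
z_1V_{12}\,p_1E_{13}E_{31}=(1-z)_3\,z_1E_{31}V_{12}\,p_1E_{13}=0.
\]
Taking the trace on the third leg gives $z\duA pq=0$, and so $z\duA pt=0$. Since $t$ commutes with $\duA$ and $\E$, the element $x=zT(p)z=\sum_izk_ipk_i^*z$ of $\E$ satisfies $xt=0$. By (\ref{i1}),
\[
V(x\ot1)=(1\ot x)V=(1\ot xt)V=0.
\]
Thus $x=sx=s'x=0$, which means $z\duA p=0$.

Conversely let $\duA$ be selfadjoint. Then $s=s'$. Fix $i,j$ with $c_iT^\dagger(c_j)\neq0$. Then $(c_j\ot c_i)E\neq0$, that is, $c_j\duA c_i\neq0$. Let $z\leq c_i$ be any non-zero projection in $\E$. The ideal of $\E$ generated by $z$ contains $c_i$, and $\duA\E\subset\duA$, so $c_j\duA z\neq0$. Taking adjoints we get $z\duA c_j\neq0$, that is, $zT(c_j)\neq0$. As $z$ was arbitrary, $c_iT(c_j)$ is invertible in $c_i\E$. By (\ref{q}) there is an $\varepsilon>0$ with
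\[
c_iq\geq\varepsilon\sum_jc_iT^\dagger(c_j)=\varepsilon\,c_iT^\dagger(1)
\]
for all $i$. Summing over $i$ gives $\supp q\geq st$. \qed

The criterion for the right leg is obtained by applying the Theorem to $V^o$.

\section{Full MPI's and regularity}

In general one leg can be selfadjoint while the other is not. This happens for the non-unital example of \cite[Section 3]{BSz},
\begin{equation}\label{two}
V=e_{11}\ot e_{12}+e_{22}\ot e_{22}\qquad\text{on }\C^2\ot\C^2.
\end{equation}
We show in this Section that the lack of fullness is the only possible cause.

\begin{lem}\label{lem:full}
A reduced unital MPI is full.
\end{lem}

\Proof The unit $u$ of $\duA$ is an idempotent with range $s\Hil$ and kernel $(1-s')\Hil$. By Lemma \ref{lem:basic}(i) we have $s=us\in\duA$, hence $s=su=u$, and so $s=s'$. Now $(1\ot s)V=V(s\ot1)=V$, which gives $t\leq s$. By (\ref{dual}) also $t=t'$ and $s'\leq t'$. Thus the four projections coincide. \qed

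\begin{prop}\label{prop:transfer}
If $V$ is full and one of its legs is selfadjoint, then so is the other.
\end{prop}

\Proof Replacing $V$ by $V^o$ if necessary, assume that $\duA$ is selfadjoint, and take $z_\lambda,g_\lambda,\rho_\lambda$ from Lemma \ref{lem:PF}. The eigenvalue equations give $\Tr(\rho_\mu g_\lambda)=0$ for $\mu\neq\lambda$. Since $s=t=1$, it follows that $\supp\rho_\lambda=z_\lambda$. By Lemma \ref{lem:basic}(iv) with $X=\rho_\lambda$, and by (\ref{i1}),
\[
V(1\ot z_\lambda)=(z_\lambda\ot1)V=V(z_\lambda\ot1)=(1\ot z_\lambda)V.
\]
So $V$ is a direct sum of full MPI's on the spaces $z_\lambda\Hil$, and $A$ is the direct sum of their right legs. We may therefore assume that $T^\dagger(\rho)=\lambda\rho$ for some $\lambda>0$ and some invertible $\rho\geq0$.

Put $w_n=(T^\dagger)^n(1)$. Comparing $1$ with multiples of $\rho$, we see that $C^{-1}\leq\lambda^{-n}w_n\leq C$ with a constant $C$ independent of $n$. Let $w$ be a limit point of the averages $\frac1M\sum_{n=1}^M\lambda^{-n}w_n$. It is positive and invertible, and $T^\dagger(w)=\lambda w$.

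Let $a$, $x$, $c$ lie in the ranges of $T^\dagger$, $Y^\dagger$, $Y$, respectively, where each of them is also allowed to be $1$. By (\ref{i1}) and (\ref{i2}) we have $V(ax\ot c)=(a\ot xc)V$. Multiplying by $V^*$ and taking the trace yields
\[
\Tr(Y^\dagger(ax)c)=\Tr(T^\dagger(a)xc).
\]
The choices $c=Y(X)$, with $X$ arbitrary, and $c=1$ give
\begin{equation}\label{assoc}
Y^\dagger Y^\dagger(ax)=Y^\dagger(T^\dagger(a)x),\qquad\Tr Y^\dagger(ax)=\Tr(T^\dagger(a)x).
\end{equation}
Taking $a=w$ and $x=1$, we find that $g=Y^\dagger(w)$ satisfies $Y^\dagger(g)=\lambda g$.

By induction (\ref{assoc}) also gives $(Y^\dagger)^n(x)=Y^\dagger(w_{n-1}x)$ and $\Tr\,(Y^\dagger)^n(x)=\Tr(w_nx)$ for $n\geq1$. For $x=Y^\dagger(X)$ the last equation says that $Y^{n+1}(1)=Y(w_n)$. Hence $Y(Y(w_n))=Y(w_{n+1})$. After averaging, $\sigma=Y(w)$ satisfies $Y(\sigma)=\lambda\sigma$.

By fullness $g$, $\sigma$ and $T^\dagger(\sigma)$ are invertible. In view of (\ref{dual}), the triple $(1,g,\sigma)$ satisfies the hypotheses of Lemma \ref{lem:channel} for $V^o$. Thus $A^*$ is selfadjoint. \qed

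\begin{thm}\label{thm:main}
For a reduced finite dimensional MPI $V$ the following are equivalent.
\begin{enumerate}
\item[(a)] Both legs are $^*$-subalgebras of $\LH$, hence $C^*$-WHA's in duality.
\item[(b)] $V$ is unital and regular.
\item[(c)] The operators $(\id\ot\Tr)(E\,\Sigma E\Sigma)$ and $(\Tr\ot\id)(F)$ are invertible.
\item[(d)] $V$ is full and at least one of its legs is semisimple.
\end{enumerate}
\end{thm}

\Proof The equivalence of (a) and (b) is Theorem \ref{thm:BS}. If they hold, then $V$ is full by Lemma \ref{lem:full}, so $Y^\dagger(1)$ is invertible, and $q$ is invertible by Theorem \ref{thm:one}. This is (c).

Assume (c). Then $t'=1$, and $s=t=1$ because $\supp q\leq st$. Lemma \ref{lem:basic}(iv) gives $V=(s'\ot1)V$, so $s'\geq s$. Thus $V$ is full, and $\duA$ is selfadjoint by Theorem \ref{thm:one}. This proves (d).

Assume (d). The semisimple leg is selfadjoint by Proposition \ref{prop:one}, applied to $V$ or to $V^o$. Now (a) follows from Proposition \ref{prop:transfer}. \qed

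Neither half of (c) can be omitted. The MPI (\ref{two}) satisfies only the first, and the MPI (\ref{three}) below satisfies only the second.

\begin{cor}\label{cor:factor}
A full MPI is unital and regular if $\E$ is a factor, or if $\dim\Hil\leq2$. In particular a unital MPI is regular whenever $A^R$ is a factor.
\end{cor}

\Proof If $\E$ is a factor, then $q=T(1)T^\dagger(1)/\dim\Hil$ by (\ref{q}), and this is invertible. In the remaining case $\E$ is the diagonal algebra on $\C^2$. The right leg of $E$ commutes with $\E$, so $E=\sum_{(i,j)\in R}e_{ii}\ot e_{jj}$ for some $R\subset\{1,2\}^2$. By fullness $R$ meets both rows and both columns. Hence it contains $\{(1,1),(2,2)\}$ or $\{(1,2),(2,1)\}$, and $q\geq1$. The last assertion follows from Lemma \ref{lem:full}. \qed

The case $\E=\C$ is the regularity theorem of \cite{BaSk}, which was not used in the proof.

\section{Pseudo-multiplicative unitaries and counterexamples}

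We recall the setting of \cite[Sections 5 and 6]{BSz}. The base of a finite dimensional pseudo-multiplicative unitary is a finite dimensional $C^*$-algebra $N$ with a faithful positive functional $\nu$. It acts on $\Hil$ by two representations $\beta,\hat\beta$ and an antirepresentation $\alpha$, which are unital, faithful and mutually commuting. Extended by zero, the pseudo-multiplicative unitary is a partial isometry $V$ with
\begin{equation}\label{EF}
E=(\alpha\ot\beta)(e_\nu),\qquad\Sigma F\Sigma=(\alpha\ot\hat\beta)(e_\nu)
\end{equation}
that satisfies (\ref{penta}) and, for $n\in N$,
\begin{equation}\label{inter}
\begin{aligned}
V(\beta(n)\ot1)&=(\beta(n)\ot1)V,&\quad V(1\ot\beta(n))&=(\hat\beta(n)\ot1)V,\\
V(1\ot\hat\beta(n))&=(1\ot\hat\beta(n))V,&\quad V(\alpha(n)\ot1)&=(1\ot\alpha(n))V.
\end{aligned}
\end{equation}
The relations (\ref{inter}) imply (\ref{ax2})--(\ref{ax4}), so $V$ is an MPI. Every reduced unital MPI arises in this way.

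Let $p_1,\dots,p_m$ be the minimal central projections of $N$. We need only two properties of the projection $e_\nu\in N^{op}\ot N$. Both of its legs are all of $N$, and $e_\nu\leq\sum_ip_i\ot p_i$.

\begin{thm}\label{thm:pmu}
The MPI of a finite dimensional pseudo-multiplicative unitary is full. It is unital and regular if and only if
\begin{equation}\label{sym}
\alpha(p_i)\beta(p_j)=0\iff\alpha(p_j)\beta(p_i)=0\qquad\text{for all }i,j.
\end{equation}
The condition obtained by replacing $\beta$ with $\hat\beta$ is equivalent to (\ref{sym}).
\end{thm}

\Proof By the two properties of $e_\nu$, its slice by a positive trace $\tau$ on $N$, on either leg, has the same support as $\tau$. Hence $V$ is full, and $\E=\alpha(N)$. For the same reason
\[
\supp T^\dagger(\alpha(p_j))=\beta(p_j),\qquad
\supp T(\alpha(p_j))=\sum_{i:\ \alpha(p_j)\beta(p_i)\neq0}\alpha(p_i).
\]
By (\ref{q}), $\supp q$ is the sum of those $\alpha(p_i)\beta(p_j)$ for which $\alpha(p_j)\beta(p_i)\neq0$. This sum is $1$ exactly when (\ref{sym}) holds, and Theorem \ref{thm:main} applies. The last assertion follows by passing to $V^o$. \qed

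In order to violate (\ref{sym}) we build $V$ from an associator. Let $\Cat$ be a semisimple $C^*$-category with finite dimensional Hom spaces and a finite set $I$ of representatives of its simple objects. Suppose that it has a tensor product with a unitary coherent associator, which we suppress. No unit object and no duals are required. We assume that every simple object occurs in each of the three positions in some non-zero Hilbert space $H_{ab}^c=\Hom(c,a\ot b)$. Choose non-zero finite dimensional Hilbert spaces $K_a$ and put
\begin{align*}
\Hil&=\bigoplus_{a,b,c\in I}K_a\ot K_b\ot\bar K_c\ot H_{ab}^c,\\
\Hil^{(3)}&=\bigoplus_{a,b,c,d\in I}K_a\ot K_b\ot K_c\ot\bar K_d\ot\Hom(d,a\ot b\ot c).
\end{align*}
Let $\beta$, $\hat\beta$, $\alpha$ be the actions of $N=\bigoplus_a\mathcal L(K_a)$ on the factors $K_a$, $K_b$, $\bar K_c$ of $\Hil$. Define $l,r\colon\Hil\ot\Hil\to\Hil^{(3)}$ on the Hom spaces by
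\begin{align*}
l(\xi\ot\eta)&=(\xi\ot1_c)\circ\eta,&&\xi\in H_{ab}^e,\ \eta\in H_{ec}^d,\\
r(\xi\ot\eta)&=(1_a\ot\eta)\circ\xi,&&\xi\in H_{af}^d,\ \eta\in H_{bc}^f,
\end{align*}
and by zero if the inner labels do not match. The two factors $\bar K_e$, $K_e$ belonging to an inner label $e$ are contracted with the normalized identity $\Omega_e\in\bar K_e\ot K_e$. The other four factors are carried along.

By semisimplicity $l$ and $r$ are coisometries. Hence $V=l^*r$ is a partial isometry with $E=l^*l$ and $F=r^*r$. These projections have the form (\ref{EF}), where $\nu$ is the trace of index $1$ and $e_\nu$ is the sum of the projections onto the $\Omega_a$. The relations (\ref{inter}) hold because $V$ respects the four outer labels and their spaces.

By (\ref{ax3}) and (\ref{ax4}), both sides of (\ref{penta}) vanish on the kernel of $F_{12}F_{23}$. Each of the five bracketings of four objects identifies the analogous space $\Hil^{(4)}$ with a subspace of $\Hil^{\ot3}$, and for $a(b(cd))$ this subspace is the range of $F_{12}F_{23}$. Each factor $V_{ij}$ in (\ref{penta}) converts one of these identifications into the next. So both sides are the passage from $a(b(cd))$ to $((ab)c)d$, and $V$ is the MPI of a pseudo-multiplicative unitary with base $N$.

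Here $\alpha(p_c)\beta(p_a)\neq0$ means that $c$ occurs in $a\ot b$ for some $b$. Spaces graded by a monoid that is not a group are the standard examples of objects without duals (see e.g.\ \cite{CT}), and a variant of them breaks the symmetry (\ref{sym}).

\begin{thm}\label{thm:counter}
If the finite dimensional $C^*$-algebra $N$ is not a factor, then it is the base of a pseudo-multiplicative unitary whose MPI is unital and not regular. The least dimension of a Hilbert space that carries a unital non-regular MPI is $3$.
\end{thm}

\Proof Write $N=\bigoplus_{a\in I}\mathcal L(K_a)$ and fix $\iota\in I$. Let $\Cat$ be the category of finite dimensional $I$-graded Hilbert spaces in which $\iota$ is the unit object and $a\ot b=0$ for $a,b\neq\iota$. If $a\neq\iota$, then $a$ occurs in $\iota\ot a$ while $\iota$ occurs in no $a\ot b$. So (\ref{sym}) fails.

Take a unit vector $\kappa\in K_\iota$, and let $\xi\in\Hil$ be the sum over $d\in I$ of the vectors
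\[
(\dim K_d)\,\kappa\ot\Omega_d\ot1_d\in K_\iota\ot K_d\ot\bar K_d\ot H_{\iota d}^d.
\]
Then $l(\xi\ot\eta)=\kappa\ot\eta=r(\xi\ot\eta)$ for every $\eta\in\Hil$. Slicing the first leg of $V$ with the vector functional of $\xi$ gives $1\in A$. Placing $\iota$ on the right instead gives $1\in\duA$. So $V$ is unital, and it is not regular by Theorem \ref{thm:pmu}.

For $N=\C^2$ and $I=\{\iota,a\}$ we have $\Hil=H_{\iota\iota}^\iota\oplus H_{\iota a}^a\oplus H_{a\iota}^a=\C^3$ and
\begin{equation}\label{three}
V=e_{11}\ot e_{11}+e_{12}\ot e_{22}+e_{22}\ot e_{33}+e_{33}\ot e_{31}.
\end{equation}
Smaller dimensions are excluded by Lemma \ref{lem:full} and Corollary \ref{cor:factor}. \qed

In (\ref{three}) the failure can be seen directly. The left leg is spanned by the diagonal matrices and $e_{12}$, the right leg by the diagonal matrices and $e_{31}$, and $q=e_{11}+e_{33}$.

It remains to consider unitality on its own.

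\begin{prop}\label{prop:nonunital}
There are two pseudo-multiplicative unitaries on $\C^8$ with base $\C^2$ and with the same $E$ and $F$, such that the MPI of the first is unital and that of the second is not.
\end{prop}

\Proof Let $L=\C^2$ with orthonormal basis $e_0,e_1$, and let $\delta\colon L\to L\ot L$ be a coassociative isometry. The objects of $\Cat$ are the triples $(W,U,j)$, where $W$ and $U$ are finite dimensional Hilbert spaces and $j\colon W\ot L\to U$ is an isometry. An arrow to $(W',U',j')$ is a pair of linear maps $(f,g)$ with $gj=j'(f\ot1)$ and $g^*j'=j(f^*\ot1)$. It is determined by $g$. The tensor product is $(W\ot W',\,U\ot U',\,(j\ot j')\circ\delta)$, with the evident reordering of factors. It is associative because $\delta$ is coassociative.

The simple objects are $x=(\C,L,1)$ and $y=(0,\C,0)$. The non-zero spaces $H_{ab}^c$ are
\[
H_{xx}^x=\C\delta,\qquad H_{xx}^y=(\delta L)^\perp\subset L\ot L,\qquad H_{xy}^y=H_{yx}^y=L,\qquad H_{yy}^y=\C.
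\]
With $K_x=K_y=\C$ we get $\dim\Hil=8$. Once $(\delta L)^\perp$ is identified with $\C^2$, the projections $E$ and $F$ do not depend on $\delta$. The right leg is spanned by the operators
\[
m_{\xi',\xi}(\eta)=(\xi'^*\ot1_c)(1_a\ot\eta)\,\xi,\qquad\xi'\in H_{ab}^e,\ \xi\in H_{af}^d.
\]
Such an operator maps $H_{bc}^f$ to $H_{ec}^d$ for each $c$ and vanishes on the other summands.

First let $\delta e_i=e_i\ot e_i$. Then $m_{\delta,\delta}$ is the projection onto $H_{xx}^x$. The vector $e_0+e_1\in H_{xy}^y$ is a unit for the product $\delta^*$, so $m_{\delta,e_0+e_1}$ is the projection onto $H_{xx}^y\oplus H_{xy}^y$. For $1\in H_{yy}^y$, the operator $m_{1,1}$ is the projection onto $H_{yx}^y\oplus H_{yy}^y$. Hence $1\in A$. Reversing the tensor product replaces $V$ by $V^o$ and leaves this $\delta$ unchanged, so also $1\in\duA$.

Now let $\delta e_i=e_i\ot e_0$, and take $\eta=e_1\ot e_1\in H_{xx}^y$. The inner product $\langle\eta,m_{\xi',\xi}\eta\rangle$ can be non-zero only if $b=e=x$ and $f=d=y$. This forces $\xi'\in\C\delta$ and $\xi\in L$. But $(\delta^*\ot1)(\xi\ot e_1\ot e_1)=0$. So $\langle\eta,A\eta\rangle=0$ and $1\notin A$. Since $A\Hil=\Hil$, the algebra $A$ has no unit. \qed

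\section{Rigidity without unitarity}

For categories with a unit object, the Perron--Frobenius argument of Section 3 can be carried out on multiplicities of simple objects. No inner product is then needed.

\begin{thm}\label{thm:rigid}
Let $\Cat$ be a semisimple monoidal category, linear over a field, with unit object $\iota$, finite dimensional Hom spaces, and finitely many isomorphism classes of simple objects. Then $\Cat$ is rigid if and only if for every simple object $b$ there is an object $b'$ with $\Hom(b'\ot b,\iota)\neq0$.
\end{thm}

\Proof Necessity is clear, so assume the condition. Let $u$ be the direct sum of representatives of the simple objects, and let $M$ be the matrix of $u\ot-$ on the Grothendieck group. Write $\iota=\bigoplus_i\iota_i$ with $\iota_i$ simple. Every simple object lies in exactly one of the classes $I_i=\{x: x\ot\iota_i\cong x\}$, and left multiplication preserves these classes. If $x,y\in I_i$, then $\iota_i$ occurs in $x'\ot x$, so $y$ occurs in $(y\ot x')\ot x$. Hence $M$ is block diagonal and its blocks have strictly positive entries. Let $\lambda_i$ be the Perron eigenvalue of the $i$-th block, with left and right Perron vectors $\phi_i$ and $v_i$.

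For any object $b$ the functor $-\ot b$ has a right adjoint $G_b$, since $\Cat$ is finite and semisimple. Put $b^\vee=G_b(\iota)$, with counit $\mathrm{ev}\colon b^\vee\ot b\to\iota$. By assumption $b^\vee\neq0$ if $b\neq0$. Let
\[
\theta_x\colon x\ot b^\vee\to G_b(x)
\]
be the arrow adjoint to $1_x\ot\mathrm{ev}$, and let $K(x)$ be its kernel. Then $K$ is an additive functor and $K(\iota)=0$. Moreover $K(x)$ is the largest subobject $y$ of $x\ot b^\vee$ such that $1_x\ot\mathrm{ev}$ vanishes on $y\ot b$. Therefore $u\ot K(x)\subset K(u\ot x)$.

Let $\kappa$ and $R$ be the matrices of $K$ and of $-\ot b^\vee$. Entrywise we have
\[
0\leq\kappa\leq R,\qquad MR=RM,\qquad M\kappa\leq\kappa M.
\]
If $\phi_j\kappa v_i\neq0$, then $\phi_jRv_i\neq0$, and $MR=RM$ gives $\lambda_i=\lambda_j$. Thus for all $i$ and $j$
\[
\phi_j(\kappa M-M\kappa)v_i=(\lambda_i-\lambda_j)\,\phi_j\kappa v_i=0.
\]
The matrix $\kappa M-M\kappa$ is non-negative, so it vanishes. Applying it to the class of $\iota$ gives $K(u)\cong u\ot K(\iota)=0$. Hence every $\theta_x$ is a monomorphism.

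Write $\langle x,y\rangle=\dim\Hom(x,y)$, which is symmetric. The result just proved, for $b^\vee$ and for $b$, gives
\[
\langle x,\,y\ot b^{\vee\vee}\rangle\leq\langle x\ot b^\vee,\,y\rangle\leq\langle x,\,y\ot b\rangle.
\]
Let $b$ be simple. Taking $y=\iota$ shows that the non-zero object $b^{\vee\vee}$ embeds in $b$, so $b^{\vee\vee}\cong b$. Both inequalities are therefore equalities, and every $\theta_x$ is an isomorphism.

Invertibility of $\theta_b$ provides $\mathrm{coev}\colon\iota\to b\ot b^\vee$ with $(1_b\ot\mathrm{ev})(\mathrm{coev}\ot1_b)=1_b$. The other zigzag $\zeta\colon b^\vee\to b^\vee$ then satisfies $\mathrm{ev}\,(\zeta\ot1_b)=\mathrm{ev}$, so $\zeta=1$ by the universal property of $\mathrm{ev}$. Thus $b^\vee$ is a left dual of $b$ for simple $b$, and by additivity for all $b$. Since $b\cong b^{\vee\vee}$, it is also a right dual. \qed

In particular a finite semisimple monoidal category whose Grothendieck ring is a fusion ring is rigid. As in Theorem \ref{thm:pmu}, the existence of duals is decided by the fusion rules and does not depend on the solution of the pentagon equation.

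\begin{thebibliography}{99}

\bibitem{AHT} M. Alqady, D. He, D. Tubbenhauer, Presentations for categories of crystals, arXiv:2606.02249.

\bibitem{BaSk} S. Baaj, G. Skandalis, Unitaires multiplicatifs et dualit\'e pour les produits crois\'es de $C^*$-alg\`ebres, \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{26} (1993), 425--488.

\bibitem{BSV} S. Baaj, G. Skandalis, S. Vaes, Non-semi-regular quantum groups coming from number theory, \emph{Comm. Math. Phys.} \textbf{235} (2003), 139--167.

\bibitem{BN} B. Baumgartner, H. Narnhofer, The structures of state space concerning quantum dynamical semigroups, \emph{Rev. Math. Phys.} \textbf{24} (2012), 1250001.

\bibitem{BSz} G. B\"ohm, K. Szlach\'anyi, Weak $C^*$-Hopf algebras and multiplicative isometries, \emph{J. Operator Theory} \textbf{45} (2001), 357--376. Numbering as in arXiv:math/9810070.

\bibitem{CT} S. Cao, D. Tubbenhauer, The Tambara-Yamagami calculus and finite semigroups, arXiv:2609.28957.

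\bibitem{Dav} A. A. Davydov, Pentagon equation and matrix bialgebras, \emph{Comm. Algebra} \textbf{29} (2001), 2627--2650.

\bibitem{EV} M. Enock, J.-M. Vallin, Inclusions of von Neumann algebras, and quantum groupoids, \emph{J. Funct. Anal.} \textbf{172} (2000), 249--300.

\bibitem{EP} P. Etingof, D. Penneys, Rigidity of non-negligible objects of moderate growth in braided categories, arXiv:2412.17681.

\bibitem{EH} D. E. Evans, R. H{\o}egh-Krohn, Spectral properties of positive maps on $C^*$-algebras, \emph{J. London Math. Soc.} \textbf{17} (1978), 345--355.

\bibitem{Kah} B.-J. Kahng, Multiplicative partial isometries, manageability, and $C^*$-algebraic quantum groupoids, arXiv:2002.01995.

\bibitem{McR} R. McRae, Rigidity for pivotal braided r-categories of moderate growth and applications to vertex operator algebras, arXiv:2611.17732.

\bibitem{Tim} T. Timmermann, $C^*$-pseudo-multiplicative unitaries, arXiv:0709.2995.

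\bibitem{Val} J.-M. Vallin, Groupo\"{\i}des quantiques finis, \emph{J. Algebra} \textbf{239} (2001), 215--261.

\end{thebibliography}

\end{document}
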